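\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{mydef}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\norm}[1]{\|#1\|}

\title[Chemotaxis-fluid system without oxygen diffusion]
{Global regular solutions for a planar chemotaxis-Navier-Stokes system without oxygen diffusion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study a chemotaxis-Navier-Stokes system in the whole plane, in which the oxygen is transported by the fluid and consumed by the cells but does not diffuse. We prove that regular solutions are global for initial data of any size, provided that the chemotactic sensitivity and the consumption rate are nonnegative and their product is nondecreasing. Global existence was previously known, by a theorem of Chae, Kang and Lee, when the total cell mass is small. The main new tool is an estimate of the time that cells can spend near a given fluid particle. It bounds the stretching of the flow along every particle path with only a logarithmic dependence on the energy.
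\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the global regularity of a model for bacteria which swim in a viscous incompressible fluid towards a substance that they consume. The model was proposed by Tuval et al.\ \cite{Tuval} and reads
\begin{equation}\label{eq:mu}
\left\{\ \begin{aligned}
&n_t+u\cdot\nabla n=\Delta n-\nabla\cdot(n\chi(c)\nabla c),\\
&c_t+u\cdot\nabla c=\mu\Delta c-nf(c),\\
&u_t+u\cdot\nabla u+\nabla P=\Delta u+n\nabla\Phi,\qquad \nabla\cdot u=0.
\end{aligned}\right.
\end{equation}
The unknowns are the cell density $n\ge0$, the oxygen concentration $c\ge0$, the velocity $u$ and the pressure $P$. The sensitivity $\chi$, the consumption rate $f$, the potential $\Phi$ and the oxygen diffusivity $\mu\ge0$ are given.

The case $\mu=1$ has a large literature, surveyed in \cite{LW}. In two dimensions, global classical solutions for large data were obtained in \cite{Winkler2012,CKL13} under structural conditions on $\chi$ and $f$, by means of energy functionals of the type used in \cite{DLM}. These conditions have recently been removed by Ahn, Kang and Lee \cite{AKL}. In three dimensions, global weak solutions were constructed in \cite{Winkler2016}, and in \cite{BGP} for a consumption term which is superlinear in $n$. For constant $\chi$ and linear $f$, Shi, Wang and Yang have now proved global regularity for the Stokes coupling in $\R^3$ \cite{SWY1}, and for the fluid-free system in every dimension \cite{SWY2}.

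Much less is known when $\mu=0$. Without fluid, this is the angiogenesis system of Corrias, Perthame and Zaag \cite{CPZ1,CPZ2}, who found a nonincreasing energy for it. With fluid, one obtains the parabolic-hyperbolic problem
\begin{equation}\label{eq:sys}
\left\{\ \begin{aligned}
&n_t+u\cdot\nabla n=\Delta n-\nabla\cdot(n\chi(c)\nabla c),\\
&c_t+u\cdot\nabla c=-nf(c),\\
&u_t+u\cdot\nabla u+\nabla P=\Delta u+n\nabla\Phi,\qquad \nabla\cdot u=0,\\
&n(0)=n^0,\quad c(0)=c^0,\quad u(0)=u^0,
\end{aligned}\right.
\end{equation}
which we consider in $(0,\infty)\times\R^2$. Chae, Kang and Lee \cite{CKL14} proved local well-posedness and a blow-up criterion for \eqref{eq:sys}. They also proved global existence when $\norm{n^0}_{L^1}$ lies below a threshold depending on $\norm{c^0}_{L^\infty}$. As far as we know, the problem for arbitrary data has stayed open, even for $\chi\equiv1$ and $f(c)=c$, and even in the class of weak solutions.

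The difficulty is visible in the energy law. For $\chi\equiv1$ and $f(c)=c$ one has, formally,
\begin{equation}\label{eq:formal}
\frac{d}{dt}\int\Big(n\log n+\frac{|\nabla c|^2}{2c}\Big)+\int\frac{|\nabla n|^2}{n}+\frac12\int n\frac{|\nabla c|^2}{c}
=-\int\frac{(\nabla u\,\nabla c)\cdot\nabla c}{c}.
\end{equation}
If $\mu>0$, the dissipation also controls $\int|\nabla c|^4/c^3$, and the right-hand side is reduced to $\int|\nabla u|^2$. If $\mu=0$ this term is missing, and the flow may amplify $\nabla c$ exponentially. Gronwall's lemma then asks for $\int\norm{\nabla u}_{L^\infty}\,dt$. The usual bounds for this quantity involve a power of the dissipation of $n$, so the estimate does not close. For the Boussinesq system without thermal diffusion \cite{Chae,HouLi}, a similar stretching is harmless because the buoyancy obeys a maximum principle. Here the buoyancy $n$ is driven by $\nabla c$ itself. The method of \cite{AKL} is not available either, since it relies on the heat equation for $c$.

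We do not estimate $\int\norm{\nabla u}_{L^\infty}\,dt$. Instead, we integrate $|\nabla u|$ along each particle path and take the supremum over the paths afterwards. Our contributions are the following:
\begin{enumerate}
\item[(i)] An occupation estimate for the cells near an arbitrary fluid particle (Proposition \ref{prop:occ}). It involves no derivative of $c$. It rests on the conservation of mass and on the fact that each particle carries a bounded amount of oxygen, which is never replenished.
\item[(ii)] The global existence of regular solutions of \eqref{eq:sys} for data of any size, when $\chi,f\ge0$ and $(\chi f)'\ge0$ (Theorem \ref{thm:main}).
\end{enumerate}
By (i), the stretching stays small during a time of order $1/\log E$, where $E$ is the current value of the energy. During that time the energy can at most double. Since the harmonic series diverges, (ii) follows.

Section \ref{sec:main} contains the hypotheses, the main theorem and the variables used in its proof. Section \ref{sec:prel} recalls the local theory, derives the velocity bounds which follow from the conservation of mass, and reduces the theorem to an $L^2$ bound for $n$ in space and time. The energy inequality is proved in Section \ref{sec:energy} and the occupation estimate in Section \ref{sec:occ}. In Section \ref{sec:proof} we bound the stretching and conclude.

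\section{Main Theorem and change of variables}\label{sec:main}

All function spaces, and all integrals without an indicated domain, refer to $\R^2$. We denote by $B_r(y)$ the disc of centre $y$ and radius $r$, and set $B_r=B_r(0)$ and $D_t=\partial_t+u\cdot\nabla$. We make two hypotheses.

\medskip\noindent
{\bf (H1)-coefficients:} {\sl $\chi,f\in C^\infty(\R)$, $f(0)=0$, and
\[
\chi\ge0,\qquad f\ge0,\qquad(\chi f)'\ge0\qquad\text{on }[0,\infty).
\]}

\noindent
{\bf (H2)-data:} {\sl For some integer $m\ge3$ and some constant $c_\infty\ge0$,
\[
\nabla\Phi\in W^{m,\infty},\qquad n^0\in L^1\cap H^m,\qquad c^0-c_\infty\in H^{m+1},\qquad u^0\in H^m,
\]
with $n^0\ge0$, $c^0\ge0$ and $\nabla\cdot u^0=0$.}

\begin{mydef}[Regular solution]
Let $0<T\le\infty$. A regular solution of \eqref{eq:sys} on $[0,T)$ is a triplet $(n,c,u)$ which satisfies \eqref{eq:sys} for some pressure $P$ and has the regularity
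\[
(n,c-c_\infty,u)\in C([0,T);H^m\times H^{m+1}\times H^m),\qquad n,u\in L^2_{loc}([0,T);H^{m+1}).
\]
\end{mydef}

\begin{theorem}\label{thm:main}
Assume {\bf (H1)} and {\bf (H2)}. Then problem \eqref{eq:sys} has a unique regular solution on $[0,\infty)$. It satisfies $n\ge0$, $0\le c\le\norm{c^0}_{L^\infty}$ and $\int n(t)=\int n^0$ for all $t\ge0$.
\end{theorem}

\begin{remark}
Hypothesis {\bf (H1)} holds for every smooth pair $\chi,f$ which is nonnegative and nondecreasing on $[0,\infty)$, with $f(0)=0$. This includes a constant sensitivity with linear or Michaelis-Menten consumption, and smoothed versions of the threshold functions of \cite{Tuval}. No concavity of $f/\chi$ is required, and $\chi$, $f$, $n^0$ and $c^0$ may vanish on open sets. Our bounds hold on every finite time interval; we do not claim that they are uniform in time.
\end{remark}

\subsection{New variables and particle paths}

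Set
\[
M=\int n^0,\qquad c_*=\norm{c^0}_{L^\infty},\qquad F=\chi f,\qquad F_*=F(c_*),\qquad \Lambda=\exp\int_0^{c_*}\chi(s)\,ds.
\]
As is customary for a non-diffusing signal (see, e.g., \cite{FT,CPZ2}), we introduce
\[
a=\int_0^c\chi(s)\,ds,\qquad \rho=e^a,\qquad w=\frac n\rho,\qquad V=\rho\,nF(c).
\]
The first two equations of \eqref{eq:sys} give
\begin{equation}\label{eq:na}
D_tn=\nabla\cdot(\nabla n-n\nabla a),\qquad D_ta=-nF(c),
\end{equation}
and therefore
\begin{equation}\label{eq:w}
D_t(\rho w)=\nabla\cdot(\rho\nabla w),\qquad D_t\rho=-V.
\end{equation}

Let $I=[t_0,t_1]$ be a compact interval on which the solution is regular. Its length is always denoted by $\tau=t_1-t_0>0$. The particle paths starting at time $t_0$ are defined by
\[
\partial_tX(t,y)=u(t,X(t,y)),\qquad X(t_0,y)=y,
\]
and the \emph{stretching} of the flow on $I$ is
\[
\Gamma(I)=\sup_{y\in\R^2}\int_I|\nabla u|(t,X(t,y))\,dt.
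\]
Each $X(t,\cdot)$ is a $C^1$ diffeomorphism of $\R^2$ which preserves the Lebesgue measure. Since $\partial_t\nabla X=\nabla u(t,X)\nabla X$, the matrices $\nabla X$ and $(\nabla X)^{-1}$ have operator norm at most $e^{\Gamma(I)}$. In particular, if $\Gamma(I)\le1$, then
\begin{equation}\label{eq:bilip}
e^{-1}|y-y'|\le|X(t,y)-X(t,y')|\le e\,|y-y'|\qquad\text{for all } t\in I,\ y,y'\in\R^2.
\end{equation}

\section{Preliminary Results}\label{sec:prel}

We begin with the local theory. The next statement is the two-dimensional case of \cite[Theorem 3]{CKL14}, applied to the unknown $c-c_\infty$ with the coefficients $\chi(c_\infty+\cdot)$ and $f(c_\infty+\cdot)$.

\begin{lemma}\label{lem:local}
Let $\chi,f\in C^\infty(\R)$ and assume {\bf (H2)}. There are a maximal time $T^*\in(0,\infty]$ and a unique regular solution of \eqref{eq:sys} on $[0,T^*)$. If $T^*<\infty$, then $\int_0^{T^*}\norm{n}_{L^\infty}^2\,dt=\infty$.
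\end{lemma}

From now on {\bf (H1)} and {\bf (H2)} are in force, $(n,c,u)$ is this solution, and $T\le T^*$ is a fixed finite time. The letter $C$ denotes positive constants which may depend on $T$, on the coefficients and on the initial data. They never depend on $t\in[0,T)$, on the interval $I\subset[0,T)$, or on the points and radii that appear below.

\begin{lemma}\label{lem:basic}
On $[0,T^*)$ one has $n\ge0$, $0\le c\le c_*$ and $\int n=M$. Consequently,
\begin{equation}\label{eq:basic}
1\le\rho\le\Lambda,\qquad w\le n\le\Lambda w,\qquad 0\le V\le\Lambda^2F_*\,w.
\end{equation}
Moreover, along every particle path,
\begin{equation}\label{eq:budget}
\int_I\big(nF(c)\big)(t,X(t,y))\,dt\le\log\Lambda,\qquad \int_IV(t,X(t,y))\,dt\le\Lambda.
\end{equation}
\end{lemma}

\begin{proof}
We have $n_t=\Delta n-\nabla\cdot(n(u+\nabla a))$, and the drift $u+\nabla a$ and its divergence are bounded on compact subintervals of $[0,T^*)$. Testing by $\min\{n,0\}$ and applying Gronwall's lemma gives $n\ge0$. Testing by $\exp(-\epsilon\sqrt{1+|x|^2})$ and letting $\epsilon\to0$ gives $\int n=M$. Along a path, $c$ solves the ordinary differential equation $c'=-nf(c)$. As $f(0)=0$ and $f\ge0$ on $[0,\infty)$, it stays nonnegative and does not increase. This yields \eqref{eq:basic}. Finally, \eqref{eq:budget} follows by integrating the equations for $a$ and $\rho$ along the path.
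\end{proof}

We will use the planar Sobolev and Gagliardo-Nirenberg inequalities
\begin{gather}
\norm{\varphi}_{L^2}\le\norm{\nabla\varphi}_{L^1}\qquad\text{for }\varphi\in W^{1,1},\label{eq:sob}\\
\norm{\varphi}_{L^4}^2\le C\norm{\varphi}_{L^2}\norm{\nabla\varphi}_{L^2},\qquad
\norm{\varphi}_{L^4}^2\le C\norm{\varphi}_{L^1}^{1/2}\norm{\nabla\varphi}_{L^2}^{3/2}\qquad\text{for }\varphi\in H^1.\label{eq:GN}
\end{gather}
Let $\mathbb P$ be the Leray projection and $\K(t,x)$ the kernel of $e^{t\Delta}\mathbb P$. It satisfies (see \cite[Chapter 11]{LR})
\begin{equation}\label{eq:oseen}
|\K(t,x)|\le C(|x|+\sqrt t)^{-2},\qquad|\nabla\K(t,x)|\le C(|x|+\sqrt t)^{-3}.
\end{equation}
Hence $\norm{\K(t)}_{L^p}\le C_p\,t^{-1+1/p}$ for $p>1$, and $\norm{\nabla\K(t)}_{L^p}\le C_p\,t^{-3/2+1/p}$ for $p\ge1$.

The only information on $n$ used in the next lemma is its mass. The splitting of the velocity and the first energy estimate are those of \cite[Lemma 3.1]{AKL}.

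\begin{lemma}\label{lem:fluid}
For all $t\in[0,T)$,
\[
\norm{u(t)}_{L^2}+\int\big(|u|+|u|^3\big)|\nabla u|\le C.
\]
\end{lemma}

\begin{proof}
Write $u=\bar u+\hat u$, where $\bar u(t)=\int_0^t\K(t-s)*(n\nabla\Phi)(s)\,ds$. Since $\norm{n\nabla\Phi}_{L^1}\le C$, Young's inequality gives
\begin{equation}\label{eq:ubar}
\norm{\bar u(t)}_{L^q}\le C_q\quad(2\le q<\infty),\qquad\norm{\nabla\bar u(t)}_{L^{3/2}}\le C.
\end{equation}
The remainder solves $\hat u_t-\Delta\hat u=-\mathbb P(u\cdot\nabla u)$ with $\hat u(0)=u^0$. Testing by $\hat u$ and using \eqref{eq:GN},
\[
\frac12\frac d{dt}\norm{\hat u}_{L^2}^2+\norm{\nabla\hat u}_{L^2}^2=\int(u\cdot\nabla\hat u)\cdot\bar u
\le C\big(1+\norm{\hat u}_{L^2}^{1/2}\norm{\nabla\hat u}_{L^2}^{1/2}\big)\norm{\nabla\hat u}_{L^2}.
\]
Thus $\hat u\in L^\infty(0,T;L^2)\cap L^2(0,T;H^1)$. In particular, $u\in L^\infty(0,T;L^2)\cap L^2(0,T;L^{12})$.

By H\"older's inequality and \eqref{eq:ubar},
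\begin{equation}\label{eq:conv}
\norm{u\cdot\nabla u}_{L^{4/3}}\le\norm{u}_{L^4}\norm{\nabla\hat u}_{L^2}+C\norm{u}_{L^{12}}.
\end{equation}
We now test by $(-\Delta)^{1/2}\hat u$ and use the embedding $\dot H^{1/2}\subset L^4$. After absorbing $\norm{\hat u}_{\dot H^{3/2}}^2$, we find
\[
\frac d{dt}\norm{\hat u}_{\dot H^{1/2}}^2\le C\norm{u\cdot\nabla u}_{L^{4/3}}^2
\le C\big(1+\norm{\hat u}_{\dot H^{1/2}}^2\big)\norm{\nabla\hat u}_{L^2}^2+C\norm{u}_{L^{12}}^2.
\]
Gronwall's lemma gives $u\in L^\infty(0,T;L^4)$. Since $u\cdot\nabla u=\nabla\cdot(u\otimes u)$, Duhamel's formula then yields
\[
\norm{\hat u(t)}_{L^q}\le\norm{u^0}_{L^q}+C_q\int_0^t(t-s)^{-1+1/q}\norm{u(s)}_{L^4}^2\,ds\le C_q\qquad(2\le q<\infty).
\]
Using Duhamel's formula once more, together with \eqref{eq:conv}, we obtain
\[
\norm{\nabla\hat u(t)}_{L^2}\le\norm{\nabla u^0}_{L^2}+C\int_0^t(t-s)^{-3/4}\big(1+\norm{\nabla\hat u(s)}_{L^2}\big)\,ds.
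\]
The singular Gronwall lemma \cite[Lemma 7.1.1]{Henry} shows that $\norm{\nabla\hat u(t)}_{L^2}\le C$. Therefore $u(t)$ is bounded in $L^2\cap L^9$ and $\nabla u(t)$ is bounded in $L^{3/2}+L^2$. H\"older's inequality concludes the proof.
\end{proof}

The last lemma of this section reduces the criterion of Lemma \ref{lem:local} to a bound which the energy can provide. Its proof is the iteration of Alikakos \cite{Alikakos}.

\begin{lemma}\label{lem:crit}
If $n\in L^2(0,T;L^2)$, then $n\in L^\infty(0,T;L^\infty)$.
\end{lemma}

\begin{proof}
Let $p\ge2$. Testing \eqref{eq:w} by $pw^{p-1}$ gives
\[
\frac d{dt}\int\rho w^p+\frac{4(p-1)}p\int\rho\,|\nabla w^{p/2}|^2=(p-1)\int Vw^p.
\]
By \eqref{eq:basic}, it follows that
\begin{equation}\label{eq:Lp}
\frac d{dt}\int\rho w^p+2\norm{\nabla w^{p/2}}_{L^2}^2\le Cp\,\norm{n}_{L^2}\norm{w^{p/2}}_{L^4}^2,
\end{equation}
with $C$ independent of $p$. For $p=2$, the first inequality in \eqref{eq:GN} leads to $\frac d{dt}\int\rho w^2\le C\norm n_{L^2}^2\int\rho w^2$, so $n\in L^\infty(0,T;L^2)$. We insert this bound in \eqref{eq:Lp} and use the second inequality in \eqref{eq:GN} to get
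\[
\frac d{dt}\int\rho w^p\le Cp^4\Big(\int w^{p/2}\Big)^2.
\]
Hence the numbers $\ell_p=\max\{M,\norm{n^0}_{L^\infty},\sup_{t<T}\norm{w(t)}_{L^p}\}$ satisfy $\ell_p\le(Cp^4)^{1/p}\ell_{p/2}$. Iterating along $p=2^j$ shows that $w$, and hence $n$, is bounded.
\end{proof}

\section{Energy inequality on intervals of small stretching}\label{sec:energy}

We use the cancellation between chemotaxis and consumption displayed in \eqref{eq:formal}, which goes back to \cite{CPZ1,DLM}. Since $F$ may vanish, we shift the singular weight by a small constant $\alpha>0$. For $\chi\equiv1$ and $f(c)=c$, this amounts to working with the gradient of $\sqrt{c+\alpha}$, as is done in \cite{CG,BGP}. We compensate the shift by a term which is linear in $n$. On $[0,c_*]$, let
\[
\theta(s)=\frac{\alpha}{F(s)+\alpha}\in(0,1],\qquad\beta(s)=\int_0^s\theta(s')\chi(s')\,ds'\in[0,\log\Lambda].
\]
In this section $\chi$, $f$, $F$, $F'$, $\theta$ and $\beta$ are evaluated at $c$. The energy and its dissipation are
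\begin{gather*}
E(t)=e+\int\Big((n+1)\log(n+1)+n(\log\Lambda-\beta)+\frac{|\nabla a|^2}{2(F+\alpha)}\Big),\\
\D(t)=\int(n+1)|Z|^2,\qquad\text{where }\ Z=\nabla\big(\log(n+1)-\beta\big).
\end{gather*}
The three terms under the integral in $E$ are nonnegative, so $\log E\ge1$. Since $\nabla\beta=\theta\nabla a$, we have
\begin{equation}\label{eq:gradn}
\nabla n=(n+1)(Z+\theta\nabla a).
\end{equation}

\begin{lemma}\label{lem:n2}
Let $C_1=1+8\Lambda^2M$. For every $\alpha>0$, one has $\int n^2\le C_1(1+\D)$.
\end{lemma}

\begin{proof}
The function $q=(n+1)e^{-\beta}$ satisfies $\nabla q=qZ$ and $n/\Lambda\le q\le n+1$. In particular $\{q>2\}\subset\{n>1\}$, and \eqref{eq:sob} gives
\[
\norm{(q-2)_+}_{L^2}\le\int_{\{n>1\}}(n+1)|Z|\le(2M\D)^{1/2}.
\]
It remains to integrate the inequality $n^2\le4\Lambda n+4(n-2\Lambda)_+^2\le4\Lambda n+4\Lambda^2(q-2)_+^2$.
\end{proof}

We now fix $\alpha=1/(4C_1)$.

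\begin{lemma}[Energy inequality]\label{lem:energy}
On $[0,T)$,
\begin{equation}\label{eq:energy}
\frac{dE}{dt}+\frac12\D\le C+C\int(1+|\nabla u|)|\nabla a|^2.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:gradn},
\[
\nabla n-n\nabla a=(n+1)\big(Z-(1-\theta)\nabla a\big)+\nabla a.
\]
We test the first equation of \eqref{eq:na} by $\log(n+1)-\beta$. This function belongs to $H^1$ up to an additive constant, and constants play no role because the mass is conserved. Since $D_t\beta=-\theta Fn$, we obtain
\begin{multline}\label{eq:en1}
\frac d{dt}\int\big((n+1)\log(n+1)-n\beta\big)\\
=-\D+\int(n+1)(1-\theta)Z\cdot\nabla a-\int Z\cdot\nabla a+\int\theta Fn^2.
\end{multline}
Next, we take the gradient of the second equation of \eqref{eq:na} and multiply by $\nabla a=\chi\nabla c$. With \eqref{eq:gradn}, this gives
\begin{equation}\label{eq:grada}
\frac12D_t|\nabla a|^2=-F(n+1)Z\cdot\nabla a-\theta F(n+1)|\nabla a|^2-n\chi F'|\nabla c|^2-(\nabla u\,\nabla a)\cdot\nabla a.
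\end{equation}
On the other hand, since $\chi F'\ge0$,
\[
\frac{|\nabla a|^2}2\,D_t\Big(\frac1{F+\alpha}\Big)=\frac{F}{2(F+\alpha)^2}\,n\chi F'|\nabla c|^2\le\frac{n\chi F'|\nabla c|^2}{F+\alpha}.
\]
We divide \eqref{eq:grada} by $F+\alpha$, add the last inequality and use $F/(F+\alpha)=1-\theta$. After integration,
\begin{equation}\label{eq:en2}
\frac d{dt}\int\frac{|\nabla a|^2}{2(F+\alpha)}\le-\int(n+1)(1-\theta)Z\cdot\nabla a+\frac1\alpha\int|\nabla u||\nabla a|^2.
\end{equation}
When \eqref{eq:en1} and \eqref{eq:en2} are added, the terms containing $1-\theta$ cancel. Moreover, by Young's inequality, the bound $\theta F\le\alpha$ and Lemma \ref{lem:n2},
\[
\int|Z||\nabla a|\le\frac14\D+\int|\nabla a|^2,\qquad\int\theta Fn^2\le\frac14(1+\D).
\]
This proves \eqref{eq:energy}.
\end{proof}

The stretching $\Gamma(I)$ is weaker than $\int_I\norm{\nabla u}_{L^\infty}\,dt$, so Gronwall's lemma cannot be applied to \eqref{eq:energy}. We use instead an estimate for $\nabla a$ in which the supremum in time is taken along each path before integrating in space.

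\begin{prop}\label{prop:double}
There is $\gamma\in(0,1]$ with the following property. If $I=[t_0,t_1]\subset[0,T)$ satisfies $\tau\le\gamma$ and $\Gamma(I)\le\gamma$, then
\begin{equation}\label{eq:double}
E(t_1)\le2E(t_0)\qquad\text{and}\qquad\int_I\int n^2\le9C_1E(t_0).
\end{equation}
\end{prop}

\begin{proof}
Assume $\tau\le1$ and $\Gamma(I)\le1$, and let $Y(y)=\sup_{t\in I}|\nabla a|(t,X(t,y))$. By \eqref{eq:grada},
\[
\frac12D_t|\nabla a|^2\le F(n+1)|Z||\nabla a|+|\nabla u||\nabla a|^2.
\]
Along each path, \eqref{eq:budget} gives $\int_IF^2(n+1)\,dt\le F_*\log\Lambda+F_*^2$. Hence Gronwall's lemma on that path and the Cauchy-Schwarz inequality yield
\[
Y(y)\le e\,|\nabla a(t_0,y)|+C\Big(\int_I\big((n+1)|Z|^2\big)(t,X(t,y))\,dt\Big)^{1/2}.
\]
The flow preserves the measure, and $\int|\nabla a|^2\le2(F_*+\alpha)E$. Therefore
\[
\int_I\int(1+|\nabla u|)|\nabla a|^2\le(\tau+\Gamma(I))\int Y^2\le C(\tau+\Gamma(I))\Big(E(t_0)+\int_I\D\Big).
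\]
Integrating \eqref{eq:energy} over $I$ and using $E\ge1$, we find a constant $C_2$ such that
\[
E(t_1)+\frac12\int_I\D\le E(t_0)+C_2(\tau+\Gamma(I))\Big(E(t_0)+\int_I\D\Big).
\]
Take $\gamma=\min\{1,1/(8C_2)\}$. If $\tau,\Gamma(I)\le\gamma$, then $E(t_1)+\frac14\int_I\D\le2E(t_0)$. The second bound in \eqref{eq:double} now follows from Lemma \ref{lem:n2}.
\end{proof}

\section{Occupation estimates near a fluid particle}\label{sec:occ}

Throughout this section, $I\subset[0,T)$ and $L\ge e$ are such that
\begin{equation}\label{eq:standing}
\tau\le1,\qquad\Gamma(I)\le1,\qquad\int_I\int n^2\le L.
\end{equation}
The essential point of the next result is that $L$ enters only through its logarithm.

\begin{prop}\label{prop:occ}
Assume \eqref{eq:standing}. For every $y_0\in\R^2$ and $r\in(0,1]$,
\begin{equation}\label{eq:occ}
\int_I\int_{B_r(y_0)}n(t,X(t,y))\,dy\,dt\le C\big(r^{3/2}+r^2\log L\big),
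\end{equation}
where $C$ depends only on $M$, $\Lambda$ and $F_*$.
\end{prop}

\begin{proof}
After a translation we may assume $y_0=0$. In this proof $w$, $\rho$ and $V$ denote the compositions of these functions with $X$, and all gradients are taken in $y$.

\medskip\noindent
{\sl Step 1. The equation in Lagrangian coordinates.}

Since the flow preserves the measure, \eqref{eq:w} becomes
\begin{equation}\label{eq:lag}
\partial_t(\rho w)=\nabla\cdot(A\nabla w),\qquad\partial_t\rho=-V,\qquad A=\rho\,(\nabla X)^{-1}(\nabla X)^{-T}.
\end{equation}
Here $w\in L^\infty(I;H^1\cap L^\infty)$ and $\partial_tw\in L^\infty(I;L^2)$, and the first equation holds against test functions in $H^1$. The matrix $A$ is symmetric, with eigenvalues in $[\nu,1/\nu]$ for $\nu=1/(e^2\Lambda)$. By Lemma \ref{lem:basic} and \eqref{eq:standing},
\begin{equation}\label{eq:facts}
\int w\,dy\le M,\qquad0\le V\le Cw,\qquad\sup_y\int_IV\,dt\le\Lambda,\qquad\int_I\int w^2\le L.
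\end{equation}

Let $g=g(s,y)\ge0$ be a bounded Lipschitz function on $[0,\infty)\times\R^2$, and set $G(s,y)=\int_0^sg(s',y)\,ds'$. Evaluating $g$ and $G$ at $(w(t,y),y)$, we have
\[
g\,\partial_t(\rho w)=\partial_t(\rho G)+V(G-wg).
\]
Suppose that $g(w,y)$ belongs to $L^2(I;H^1)$ up to an additive constant. It is then an admissible test function in \eqref{eq:lag}, because $\int\rho w$ is conserved. Dropping nonpositive terms, we obtain
\begin{equation}\label{eq:test}
-\int_I\int A\nabla w\cdot\nabla\big[g(w,y)\big]\le\Lambda\sup_{t\in I}\int G+\int_I\int VG.
\end{equation}

\medskip\noindent
{\sl Step 2. Truncation at a height which depends on the point.}

Let $\sigma=1/8$, and let $K\ge3$ be a constant to be chosen. In this step $C$ is independent of $K$, while $C_K$ may depend on it. Define
\[
\lambda(y)=2+\frac K{|y|^2+r^2},\qquad v=\min\{w,2\lambda\},\qquad Q=\int_I\int\frac{|\nabla v|^2}{(1+v)^{1+\sigma}}.
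\]
Note that $Q$ is finite and that
\begin{equation}\label{eq:lambda}
|\nabla\lambda|^2\le\frac4K\,\lambda^3.
\end{equation}
We claim that $Q\le C_K$ if $K$ is large enough.

We apply \eqref{eq:test} with
\[
g(s,y)=(1+s)^{-\sigma}\,\zeta\big(s/\lambda(y)\big),\qquad\zeta(s)=\min\{1,(2-s)_+\},
\]
for which $g(w,y)-1\in L^2(I;H^1)$. We have $G\le w$, and also
\[
G\le C\lambda^{1-\sigma}\le C_K\big(1+|y|^{-7/4}\one_{B_1}\big).
\]
By \eqref{eq:facts}, $\int_I\int V\le CM$ and $\int_I\int_{B_1}V|y|^{-7/4}\le C\Lambda$. Thus the right-hand side of \eqref{eq:test} is at most $C_K$. For the left-hand side, we compute
\[
-\nabla\big[g(w,y)\big]=\frac{\sigma\,\zeta(w/\lambda)}{(1+w)^{1+\sigma}}\,\nabla w+\frac{\one_{\{\lambda<w<2\lambda\}}}{\lambda(1+w)^\sigma}\Big(\nabla w-\frac w\lambda\nabla\lambda\Big).
\]
On the set $\{\lambda<w<2\lambda\}$ one has
\[
A\nabla w\cdot\Big(\nabla w-\frac w\lambda\nabla\lambda\Big)\ge\frac\nu2|\nabla w|^2-C|\nabla\lambda|^2,\qquad
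\frac1{(1+w)^{1+\sigma}}\le\frac1{\lambda(1+w)^\sigma}\le\frac1{\lambda^{1+\sigma}}.
\]
Together with \eqref{eq:lambda}, this gives
\[
-A\nabla w\cdot\nabla\big[g(w,y)\big]\ge\sigma\nu\,\frac{|\nabla w|^2}{(1+w)^{1+\sigma}}\,\one_{\{w<2\lambda\}}-\frac CK\,\lambda^{2-\sigma}\one_{\{w>\lambda\}}.
\]
Almost everywhere on $\{w\ge2\lambda\}$ we have $\nabla v=2\nabla\lambda$, so the integrand of $Q$ is at most $16\lambda^{2-\sigma}/K$ there. Consequently,
\begin{equation}\label{eq:Q}
Q\le C_K+\frac CK\int_I\int_{\{w>\lambda\}}\lambda^{2-\sigma}.
\end{equation}

The last integral is controlled by $Q$ and the mass. Indeed, let $h=(v^{1-\sigma/2}-1)_+$. On $\{w>\lambda\}$ we have $v>\lambda\ge2$, and hence $\lambda^{2-\sigma}\le Ch^2$. By \eqref{eq:sob} and the Cauchy-Schwarz inequality,
\[
\int h^2\le\Big(\int_{\{v>1\}}v^{-\sigma/2}|\nabla v|\Big)^2\le\Big(\int v\Big)\int_{\{v>1\}}\frac{|\nabla v|^2}{v^{1+\sigma}}\le4M\int\frac{|\nabla v|^2}{(1+v)^{1+\sigma}}.
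\]
Therefore \eqref{eq:Q} implies $Q\le C_K+(CM/K)\,Q$. We fix $K\ge3$ so that $CM/K\le1/2$, which proves the claim. This choice depends only on $M$ and $\Lambda$, so from now on we write $Q\le C$.

\medskip\noindent
{\sl Step 3. Densities below $r^{-2}$.}

The function $\varphi=(1+v)^{(1-\sigma)/2}-1$ satisfies $\varphi^2\le v$ and $\int_I\int|\nabla\varphi|^2\le Q$. The embedding $H^1\subset L^{16}$ gives $\int_I\norm\varphi_{L^{16}}^2\le C$. By H\"older's inequality, $\int_I\int_{B_{2r}}(1+\varphi)^2\le Cr^{7/4}$. Since $1+v=(1+v)^\sigma(1+\varphi)^2$ and $(1+v)^\sigma\le Cr^{-1/4}$, we obtain
\begin{equation}\label{eq:low}
\int_I\int_{B_{2r}}(1+v)\le Cr^{3/2}.
\end{equation}
This has two consequences. First,
\begin{equation}\label{eq:lowgrad}
\int_I\int_{B_{2r}}|\nabla v|\le Q^{1/2}\Big(\int_I\int_{B_{2r}}(1+v)^{1+\sigma}\Big)^{1/2}\le Cr^{5/8}.
\end{equation}
Second, let $S=\{(t,y)\in I\times B_{2r}:w(t,y)>r^{-2}\}$. As $2\lambda>r^{-2}$ on $B_{2r}$, we have $v>r^{-2}$ on $S$, and so
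\begin{equation}\label{eq:S}
r^{-2}|S|\le Cr^{3/2}.
\end{equation}
On $(I\times B_{2r})\setminus S$ we have $w<2\lambda$. Hence $v=w$ and $\nabla v=\nabla w$ almost everywhere on that set.

\medskip\noindent
{\sl Step 4. Densities above $r^{-2}$.}

We now use a logarithmic test function, as in \cite{Moser}. Let $\eta\in C_0^\infty(B_{2r})$ satisfy $0\le\eta\le1$, $\eta=1$ on $B_r$ and $|\nabla\eta|\le2/r$. Set $\psi=\log(1+r^2w)$, and apply \eqref{eq:test} with $g(s,y)=\eta(y)^2r^2/(1+r^2s)$. Then $G=\eta^2\psi\le r^2w$, and
\[
-A\nabla w\cdot\nabla\big[g(w,y)\big]=\eta^2A\nabla\psi\cdot\nabla\psi-2\eta\,A\nabla\psi\cdot\nabla\eta.
\]
It follows that
\begin{equation}\label{eq:log}
\nu\int_I\int\eta^2|\nabla\psi|^2\le\Lambda Mr^2+\frac Cr\int_I\int\eta\,|\nabla\psi|+\int_I\int_{B_{2r}}V\psi.
\end{equation}
In the second term on the right we use Young's inequality on $S$, and the bound $|\nabla\psi|\le r^2|\nabla v|$ outside $S$. By \eqref{eq:S} and \eqref{eq:lowgrad}, this term is at most
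\[
\frac\nu2\int_I\int\eta^2|\nabla\psi|^2+Cr^{-2}|S|+Cr^{13/8}\le\frac\nu2\int_I\int\eta^2|\nabla\psi|^2+Cr^{3/2}.
\]
For the third term, note that $\psi\le3\log L$ where $r^2w\le L^2$, and that $\psi\le(r^2w)^{1/2}\le r^2w/L$ elsewhere. Hence, by \eqref{eq:facts},
\[
\int_I\int_{B_{2r}}V\psi\le3\Lambda|B_{2r}|\log L+\frac{Cr^2}L\int_I\int w^2\le Cr^2\log L.
\]
Thus \eqref{eq:log} yields
\begin{equation}\label{eq:psi}
\int_I\int\eta^2|\nabla\psi|^2\le C\big(r^{3/2}+r^2\log L\big).
\end{equation}

Finally, let $k=(\sqrt w-1/r)_+$. Where $w>r^{-2}$ we have $|\nabla\psi|\ge|\nabla w|/(2w)$, so $|\nabla k|\le\sqrt w\,|\nabla\psi|$. Therefore
\[
|\nabla(\eta k)|\le\sqrt w\,\Big(\eta|\nabla\psi|+\frac2r\,\one_S\Big).
\]
We apply \eqref{eq:sob} and the Cauchy-Schwarz inequality at each time, and then use \eqref{eq:psi} and \eqref{eq:S}:
\[
\int_I\int_{B_r}k^2\le CM\Big(\int_I\int\eta^2|\nabla\psi|^2+r^{-2}|S|\Big)\le C\big(r^{3/2}+r^2\log L\big).
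\]
On $B_r$ one has $w\le2\min\{w,r^{-2}\}+2k^2\le2v+2k^2$. Combining the last estimate with \eqref{eq:low} and \eqref{eq:basic}, we arrive at \eqref{eq:occ}.
\end{proof}

\begin{cor}\label{cor:riesz}
Assume \eqref{eq:standing}. For every $y_0\in\R^2$,
\[
\int_I\int\frac{n(t,X(t,y))}{|y-y_0|}\,dy\,dt\le C\big(\tau^{1/4}+(\tau\log L)^{1/2}\big).
\]
\end{cor}

\begin{proof}
Let $r\in(0,1]$. The region $|y-y_0|\ge r$ contributes at most $M\tau/r$. We split $B_r(y_0)$ into the annuli $2^{-j-1}r\le|y-y_0|<2^{-j}r$, $j\ge0$. By \eqref{eq:occ}, they contribute at most
\[
C\sum_{j\ge0}\big((2^{-j}r)^{1/2}+2^{-j}r\log L\big)\le C\big(r^{1/2}+r\log L\big).
\]
It suffices to choose $r=(\tau/\log L)^{1/2}$.
\end{proof}

\section{Stretching estimate and global continuation}\label{sec:proof}

\subsection{The velocity gradient along a path}

We first show that the integral in Corollary \ref{cor:riesz} controls the stretching.

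\begin{prop}\label{prop:stretch}
Let $\gamma$ be as in Proposition \ref{prop:double}. There is a constant $C_3$ such that, for every $I=[t_0,t_1]\subset[0,T)$ with $\tau\le\gamma$ and $\Gamma(I)\le\gamma$,
\begin{equation}\label{eq:stretch}
\Gamma(I)\le C_3\big(\tau^{1/4}+(\tau\log E(t_0))^{1/2}\big).
\end{equation}
\end{prop}

\begin{proof}
Fix $y_0\in\R^2$ and write $\xi(t)=X(t,y_0)$.

\medskip\noindent
{\sl Step 1. Displacement of the particle.}

Let $t_0\le s<t\le t_1$ and $\delta=\sqrt{t-s}$. By \eqref{eq:bilip}, for every $y\in B_\delta(y_0)$,
\[
|\xi(t)-\xi(s)|\le2e\delta+\int_s^t|u(s',X(s',y))|\,ds'.
\]
We average over $y\in B_\delta(y_0)$. The Cauchy-Schwarz inequality and Lemma \ref{lem:fluid} give
\[
|\xi(t)-\xi(s)|\le2e\delta+\frac{t-s}{|B_\delta|^{1/2}}\,\sup_{s'<T}\norm{u(s')}_{L^2}\le C\sqrt{t-s}.
\]
Hence $|\xi(s)-x|+\sqrt{t-s}\le C\big(|\xi(t)-x|+\sqrt{t-s}\big)$ for every $x\in\R^2$. By \eqref{eq:oseen},
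\begin{equation}\label{eq:kernel}
\int_s^{t_1}|\nabla\K(t-s,\xi(t)-x)|\,dt\le C\int_0^\infty\frac{dt}{(|\xi(s)-x|+\sqrt t)^3}=\frac C{|\xi(s)-x|}.
\end{equation}

\medskip\noindent
{\sl Step 2. Duhamel's formula along the path.}

Let $N=n\nabla\Phi-u\cdot\nabla u$. By Lemmas \ref{lem:basic} and \ref{lem:fluid}, $\norm{N(s)}_{L^1}\le C$ on $[0,T)$. We have
\[
\nabla u(t)=e^{t\Delta}\nabla u^0+\int_0^{t_0}\nabla\K(t-s)*N(s)\,ds+\int_{t_0}^t\nabla\K(t-s)*N(s)\,ds.
\]
The first term is bounded by $\norm{\nabla u^0}_{L^\infty}$. The second one is bounded by $C\int_0^{t_0}(t-s)^{-3/2}\,ds\le C(t-t_0)^{-1/2}$. We evaluate the identity at $\xi(t)$ and integrate its absolute value over $I$. In the third term we use Fubini's theorem and \eqref{eq:kernel}, followed by the change of variables $x=X(s,y)$ and \eqref{eq:bilip}. The result is
\begin{equation}\label{eq:path}
\int_I|\nabla u|(t,\xi(t))\,dt\le C\tau^{1/2}+C\int_I\int\frac{\big(n+|u||\nabla u|\big)(s,X(s,y))}{|y-y_0|}\,dy\,ds.
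\end{equation}

\medskip\noindent
{\sl Step 3. Conclusion.}

Consider first the convective term in \eqref{eq:path}. By Lemma \ref{lem:fluid}, the region $|y-y_0|\ge1$ contributes at most $C\tau$. By H\"older's inequality and the same lemma, the disc $B_1(y_0)$ contributes at most
\[
C\Big(\int_{B_1(y_0)}\int_I\frac{|\nabla u|(s,X(s,y))}{|y-y_0|^{3/2}}\,ds\,dy\Big)^{2/3}\Big(\int_I\int|u|^3|\nabla u|\Big)^{1/3}\le C\,\Gamma(I)^{2/3}\tau^{1/3}\le C\tau^{1/3}.
\]
For the term with $n$, Proposition \ref{prop:double} shows that \eqref{eq:standing} holds with $L=9C_1E(t_0)$. Since $E\ge e$, we have $\log L\le C\log E(t_0)$. We apply Corollary \ref{cor:riesz} and take the supremum over $y_0$ in \eqref{eq:path}, which proves \eqref{eq:stretch}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

By Lemmas \ref{lem:local} and \ref{lem:basic}, we only have to prove that $T^*=\infty$. Suppose that $T^*<\infty$, and take $T=T^*$ in all the preceding estimates. Choose $\kappa\in(0,\gamma]$ such that $C_3(\kappa^{1/4}+\kappa^{1/2})<\gamma$, and define
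\[
s_0=0,\qquad s_{j+1}=s_j+\frac{\kappa}{\log\big(2^jE(0)\big)}\quad(j\ge0).
\]
Then $s_{j+1}-s_j\le\kappa$, and $s_j\to\infty$ because the harmonic series diverges. We claim that, whenever $s_j<T$,
\begin{equation}\label{eq:induction}
E(s_j)\le2^jE(0)\qquad\text{and}\qquad\int_{s_j}^{\min\{s_{j+1},T\}}\int n^2\le9C_1\,2^jE(0).
\end{equation}

The first bound is trivial for $j=0$. Assume that it holds for some $j$ with $s_j<T$, and consider times $t\in(s_j,s_{j+1}]$ with $t<T$. Since $\nabla u$ is bounded on compact subintervals of $[0,T)$, the function $t\mapsto\Gamma([s_j,t])$ is continuous and tends to $0$ as $t\downarrow s_j$. If it took the value $\gamma$ at some such $t$, Proposition \ref{prop:stretch} would give
\[
\gamma\le C_3\Big((t-s_j)^{1/4}+\big((t-s_j)\log E(s_j)\big)^{1/2}\Big)\le C_3\big(\kappa^{1/4}+\kappa^{1/2}\big)<\gamma,
\]
which is impossible. Hence $\Gamma([s_j,t])<\gamma$ for all such $t$, and Proposition \ref{prop:double} applies on $[s_j,t]$. It gives the second bound in \eqref{eq:induction}. If $s_{j+1}<T$, it also gives $E(s_{j+1})\le2^{j+1}E(0)$. The claim follows by induction.

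Only finitely many of the times $s_j$ are smaller than $T$, so \eqref{eq:induction} implies $n\in L^2(0,T^*;L^2)$. By Lemma \ref{lem:crit}, $n$ is bounded on $(0,T^*)\times\R^2$. This contradicts Lemma \ref{lem:local}, and therefore $T^*=\infty$. \qed

\end{document}
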